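\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\Lt}{\widetilde L^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[A short proof for non-resistive MHD]{A short proof of global well-posedness for a $2\frac12$-D compressible viscous non-resistive MHD system}
\author{Claude}
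\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35A01, 35A02, 76W05}
\keywords{Non-resistive compressible MHD; global solutions; hybrid Besov spaces}

\begin{abstract}
We give a short proof of the small-data global well-posedness theorem of Dong, Wu and Zhai for planar compressible viscous flow in a vertical magnetic field without resistivity. The data are the same as theirs, in critical $L^2$--$L^p$ Besov spaces with $2\le p<4$. The proof uses one bilinear inequality, one auxiliary velocity, and the continuity equation for the difference between the magnetic field and the density. For $p=2$ we obtain their theorem exactly as stated. For $2<p<4$ its uniform bound needs a correction. We prove the bound with the frequency threshold of the solution one dyadic step below that of the data, and we show by a counterexample that it is false when the thresholds are equal.
\end{abstract}

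\maketitle
\tableofcontents

\section{Introduction and the main results}

Global stability for a viscous, perfectly conducting, compressible fluid is delicate because neither the density nor the magnetic field diffuses. The density $\rho$, the velocity $\mathbf V$ and the field $\mathbf B$ obey
\begin{equation}\label{3d}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho\mathbf V)=0,\\
&\rho(\partial_t\mathbf V+\mathbf V\cdot\nabla\mathbf V)-\cA\mathbf V+\nabla(A\rho^\gamma)=(\nabla\times\mathbf B)\times\mathbf B,\\
&\partial_t\mathbf B=\nabla\times(\mathbf V\times\mathbf B),\qquad\dv\mathbf B=0.
\end{aligned}\right.
\end{equation}
Here $\cA=\mu\Delta+(\lambda+\mu)\nabla\dv$. We allow any $\mu>0$, $\nu:=\lambda+2\mu>0$, $A>0$ and $\gamma\ge1$.

Dong, Wu and Zhai \cite{DWZ} studied planar flows in a vertical field, in Besov spaces that contain strongly oscillating velocities. Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.2]{DWZ}. For $p>2$ one part of that statement is false, and we correct it.

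We first recall some related work. Small global solutions of \eqref{3d} were constructed by Wu and Wu \cite{WW} in the plane and by Tan and Wang \cite{TW} in a slab. For a vertical field, Li and Sun \cite{LS} obtained global weak solutions.

When $\mathbf B=0$, the global theory in critical spaces is due to Danchin \cite{D00}. It was extended to the $L^p$ setting in \cite{CD,CMZ,H,DH}. Systems with an additional undamped quantity are treated in \cite{HL,ZLZ,LNW}. Li, Ni and Wang \cite{LNW} work in $L^2$ spaces and remark that the convection of this quantity obstructs their method in $L^p$ spaces. Lemma \ref{lem:q} and Theorem \ref{thm:false} below concern this term.

Take $\mathbf V=(u,0)$ and $\mathbf B=(0,0,m)$, where $\rho,u,m$ depend on $(t,x)\in\R^+\times\R^2$. Set
\[
a=\rho-1,\qquad b=m-1,\qquad\varphi=A(\rho^\gamma-1)+\tfrac12(m^2-1).
\]
In conservative form, \eqref{3d} becomes
\begin{equation}\label{sys}
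\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad\partial_tm+\dv(mu)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\nabla\varphi=0,\\
&(a,u,b)|_{t=0}=(a_0,u_0,b_0).
\end{aligned}\right.
\end{equation}
A \emph{solution} on $[0,T]$ means a distributional solution with
\begin{equation}\label{class}
(a,b)\in C([0,T];\dot B^{\frac2p}_{p,1}),\qquad
u\in C([0,T];\dot B^{\frac2p-1}_{p,1})\cap L^1(0,T;\dot B^{\frac2p+1}_{p,1}).
\end{equation}
We need the local theory only for small data.

\begin{proposition}[Local well-posedness]\label{prop:local}
Let $2\le p<4$. There are $\eta_0,T_0,C>0$ with the following property. If $0<\eta\le\eta_0$ and
$\|(a_0,b_0)\|_{\dot B^{2/p}_{p,1}}+\|u_0\|_{\dot B^{2/p-1}_{p,1}}\le\eta$,
then \eqref{sys} has a solution on $[0,T_0]$ with $\|(a,b)\|_{L^\infty_{T_0}(\dot B^{2/p}_{p,1})}\le C\eta$. Any solution with the same data agrees with it near $t=0$.
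\end{proposition}

Let $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=\Id-\QQ$. For a threshold $N\in\Z$, put $z^\ell=\sum_{j\le N}\ddj z$ and $z^h=\sum_{j\ge N-1}\ddj z$. The functional used in \cite{DWZ} is
\begin{align*}
\cX_N(t)={}&\|(a^\ell,\QQ u^\ell,b^\ell)\|_{\Lt_t(\dot B^0_{2,1})}
+\|(a^h,b^h)\|_{\Lt_t(\dot B^{2/p}_{p,1})}
+\|(\PP u,\QQ u^h)\|_{\Lt_t(\dot B^{2/p-1}_{p,1})}\\
&+\|(\varphi^\ell,\QQ u^\ell)\|_{L^1_t(\dot B^2_{2,1})}
+\|\varphi^h\|_{L^1_t(\dot B^{2/p}_{p,1})}
+\|(\PP u,\QQ u^h)\|_{L^1_t(\dot B^{2/p+1}_{p,1})}.
\end{align*}
Its value $\cX_N(0)$ is the norm of the data given by the first line.

\begin{theorem}[Global well-posedness]\label{thm:main}
Let $2\le p<4$ and $j_0\in\Z$. There are $c_0,C>0$, depending only on $p,j_0,\mu,\lambda,A,\gamma$, such that \eqref{sys} has a unique global solution whenever $\cX_{j_0}(0)\le c_0$. The solution is continuous in time for the norm of the data, $\cX_{j_0}(t)$ is finite for every $t$, and
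\begin{equation}\label{bound1}
\cX_{j_0-1}(t)\le C\cX_{j_0}(0)\qquad\text{for all }t\ge0.
\end{equation}
If $p=2$, or if $\|\dot\Delta_{j_0+1}(b_0-a_0)\|_{L^2}\le c_0$, then also
\begin{equation}\label{bound2}
\cX_{j_0}(t)\le Cc_0\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

\begin{remark}
The hypothesis $\cX_{j_0}(0)\le c_0$ is that of \cite[Theorem 1.2]{DWZ}. The conclusion there is existence, uniqueness and \eqref{bound2} for all $2\le p<4$, with the corresponding memberships in $C_b(\R^+)$ and $L^1(\R^+)$. For $p=2$ we therefore recover the whole statement. For $p>2$, the bound \eqref{bound1} differs from \eqref{bound2} only in that the single block $j=j_0$ is measured in $L^p$ instead of $L^2$. Theorem \ref{thm:false} shows that \eqref{bound2} is then false without an extra hypothesis.
\end{remark}

\subsection{Strategy of the proof of Theorem \ref{thm:main}}
From \cite{DWZ} we keep the total pressure $\varphi$ as an unknown, and the usual scheme of a priori estimates followed by continuation. There are three simplifications.

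First, $q=b-a=m-\rho$ solves the continuity equation with no source, and $(a,b)$ is recovered algebraically from $(\varphi,q)$. One linear estimate for $q$ thus replaces the separate nonlinear estimates for $a^\ell,b^\ell,a^h,b^h$. Exploiting the common equation of $\rho$ and $m$ is a familiar idea \cite{HL,LS}. For $p=2$ the estimate for $q$ is the standard transport estimate. For $p>2$ we add a comparison of the flow with its tangent map, in the spirit of Alinhac \cite{A} and Vishik \cite{V}.

Second, the single unknown $w=\QQ u+\frac{\nu}{A\gamma+1}\nabla\varphi$ serves at both low and high frequencies. It is the linearized form of the Bresch--Desjardins velocity \cite{BD}. At low frequencies it writes Danchin's functional \cite{D00} as a sum of squares. At high frequencies it gives a decoupling like Haspot's \cite{H}, with no inverse Laplacian applied to the pressure equation.

Third, all the product laws follow from the inequality \eqref{key}. Each nonlinear term then takes one line, with no further paraproduct decomposition. Power series replace composition estimates. This also covers every $\gamma\ge1$ at once, whereas the computation in \cite{DWZ} is written for $\gamma=2$.

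\medskip
The shift of the threshold in \eqref{bound1} has a simple cause. A large-scale flow can stretch an undamped wave packet so that its frequency crosses the threshold. When $p>2$, such a packet can be small in $L^p$ and arbitrarily large in $L^2$.

\begin{theorem}[Failure with equal thresholds]\label{thm:false}
Let $2<p<4$, $j_0\in\Z$ and $0<c\le c_0$. There are data with $\cX_{j_0}(0)\le c$ whose solution satisfies
\[
\sup_{t\ge0}\Big\|\sum_{j\le j_0}\ddj(b-a)(t)\Big\|_{L^2}=\infty.
\]
In particular, $\cX_{j_0}(t)$ is unbounded.
\end{theorem}

The affected step in \cite{DWZ} is the bound for $\sum_{j\le j_0}\|[\ddj,u\cdot\nabla]\delta\|_{L^2}$, with $\delta=\varphi-3a$, near the end of Section 4.1 there. It needs $L^2$ control of $\delta$ slightly beyond the threshold. The decay theorem of \cite{DWZ} concerns $p=2$ and is not touched by this counterexample.

Section \ref{sec:pre} proves the product laws and states the classical results that we use. Sections \ref{sec:local} and \ref{sec:global} prove Proposition \ref{prop:local} and Theorem \ref{thm:main}. The counterexample is in Section \ref{sec:false}, and the proof of Theorem \ref{thm:main} does not depend on it.

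Constants in $\lesssim$ and $\approx$ may depend on $p,\mu,\lambda,A,\gamma$ and the threshold, but not on time. We write $(Du)_{ik}=\partial_ku^i$, take the divergence of a matrix row by row, and denote the $L^2$ pairing by $\langle\cdot,\cdot\rangle$.

\section{Preliminaries}\label{sec:pre}

Let $\chi$ be smooth, radial and non-increasing, equal to $1$ on $\{|\xi|\le\frac34\}$ and supported in $\{|\xi|\le\frac43\}$. Set
\[
z_j=\ddj z=\big(\chi(2^{-j-1}D)-\chi(2^{-j}D)\big)z.
\]
The subscript $0$ is reserved for initial values. The symbol of $\ddj$ is nonnegative and supported in $\{\frac342^j\le|\xi|\le\frac832^j\}$. The space $\dot B^s_{p,1}$ consists of the distributions $z=\sum_jz_j$ for which $\sum_j2^{js}\|z_j\|_{L^p}$ is finite. In a norm $\Lt_T$, the supremum over $[0,T]$ is taken on each block before summing.

Fix $2\le p<4$ and $N\in\Z$. We use the abbreviations
\[
B^s=\dot B^{s+\frac2p-1}_{p,1},\qquad
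\|z\|_{B^{s,s'}}=\sum_{j\le N}2^{js}\|z_j\|_{L^2}+\sum_{j>N}2^{j(s'+\frac2p-1)}\|z_j\|_{L^p}.
\]
Bernstein's inequalities give
\[
\dot B^s_{2,1}\hookrightarrow B^{s,s}\hookrightarrow B^s,\qquad B^1\hookrightarrow L^\infty,\qquad B^{0,1}=B^{0,0}\cap B^1\hookrightarrow L^p,
\]
and $\|z^\ell\|_{\dot B^s_{2,1}}+\|z^h\|_{B^{s'}}\lesssim\|z\|_{B^{s,s'}}$. The reverse inequality also holds. Indeed, $z_j=\ddj z^\ell$ for $j<N$ and $z_j=\ddj z^h$ for $j>N$. Since the symbols are nonnegative, Plancherel's theorem gives $\|z_N\|_{L^2}\le\sum_{|j-N|\le1}\|\ddj z^\ell\|_{L^2}$. We may therefore use the equivalent expression
\begin{align*}
\cX_N(t)={}&\|(a,b)\|_{\Lt_t(B^{0,1})}+\|\varphi\|_{L^1_t(B^{2,1})}\\
&+\|\QQ u\|_{\Lt_t(B^{0,0})\cap L^1_t(B^{2,2})}+\|\PP u\|_{\Lt_t(B^0)\cap L^1_t(B^2)}.
\end{align*}

Product laws of the following kind are well known; compare \cite{DH} and \cite[Lemma 2.6]{DWZ}. We prove all of them together.

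\begin{lemma}\label{lem:prod}
Let $E$ be one of $\dot B^0_{2,1}$, $B^{0,0}$, $B^0$, $B^1$, $B^{0,1}$, and let $s\in\{0,1\}$. Then
\begin{align}
\|FG\|_E&\lesssim\|F\|_{B^1}\|G\|_E,\label{P1}\\
\|FG\|_{B^{0,0}}&\lesssim\|F\|_{B^1}\|G\|_{B^0}+\|F\|_{B^0}\|G\|_{B^s}.\label{P2}
\end{align}
The same holds with $\Lt_T$ norms throughout.
\end{lemma}

\begin{proof}
Put $\frac1r=\frac12-\frac1p$ and $\alpha=\frac4p-1>0$. Then $p<r\le\infty$, and Bernstein's inequalities read $\|z_j\|_{L^r}\lesssim2^{j\alpha}\|z_j\|_{L^p}$ and $\|z_j\|_{L^2}\lesssim2^{j\alpha}\|z\|_{L^{p/2}}$. With $F_{\le j-2}=\sum_{k\le j-2}F_k$, we claim that
\begin{equation}\label{key}
\sum_j\|\ddj(FG)-F_{\le j-2}G_j\|_{L^2}\lesssim\|F\|_{B^1}\|G\|_{B^0}.
\end{equation}
After expanding $F$ and $G$, it suffices to show that
\[
\sum_j\|\ddj(F_kG_l)-\mathbf 1_{k\le j-2}F_k\ddj G_l\|_{L^2}\lesssim c_{kl}\|F_k\|_{L^p}\|G_l\|_{L^p},
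\qquad c_{kl}\lesssim2^{\frac{2k}p}2^{l(\frac2p-1)}.
\]
\begin{itemize}
\item If $k\le l-5$, only $|j-l|\le2$ contributes, and the summand is $[\ddj,F_k]G_l$. Writing $\ddj$ as a convolution bounds it by $C2^{-j}\|\nabla F_k\|_{L^r}\|G_l\|_{L^p}$. So $c_{kl}=2^{\frac{4k}p-l}$ works.
\item If $k\ge l+5$, only $|j-k|\le2$ contributes. The bound $\|F_k\|_{L^p}\|G_l\|_{L^r}$ gives $c_{kl}=2^{l\alpha}$.
\item If $|k-l|\le4$, only $j\le l+6$ contributes. We sum $2^{j\alpha}\|F_kG_l\|_{L^{p/2}}$ over these $j$. There are at most three subtracted terms, which we bound as in the previous case. Again $c_{kl}=2^{l\alpha}$.
\end{itemize}
This proves \eqref{key}. Since $\|F_{\le j-2}\|_{L^\infty}\lesssim\|F\|_{B^1}$, we get \eqref{P1} for the first three spaces. The case $B^1$ follows from the case $B^0$ by Leibniz's rule, and $B^{0,1}=B^{0,0}\cap B^1$.

For \eqref{P2}, treat the blocks $j>N$ in the same way. For $j\le N$, use
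\[
\|F_{\le j-2}G_j\|_{L^2}\le\|F_{\le j-2}\|_{L^r}\|G_j\|_{L^p}\lesssim\|F\|_{B^0}2^{\frac{2j}p}\|G_j\|_{L^p}.
\]
All these bounds are blockwise, so they also hold for $\Lt_T$ norms.
\end{proof}

Let $\Phi$ be analytic near the origin of $\R^d$ and vanish there to order $n\ge1$. Applying \eqref{P1} to its power series gives
\begin{equation}\label{series}
\|\Phi(F)\|_E\lesssim\|F\|_{B^1}^{n-1}\|F\|_E\qquad\text{when $\|F\|_{B^1}$ is small},
\end{equation}
and likewise for $\Lt_T$ norms. In the same way, $\Phi$ is Lipschitz on a small ball of $B^1$.

Let $E_T$ be the space of $u\in C([0,T];B^0)$ for which
\[
\|u\|_{E_T}=\|u\|_{L^\infty_T(B^0)}+\|\partial_tu\|_{L^1_T(B^0)}+\|u\|_{L^1_T(B^2)}<\infty.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{interp}
\|z\|_{B^1}^2\le\|z\|_{B^0}\|z\|_{B^2},\qquad\|\nabla z\|_{B^{0,0}}^2\lesssim\|z\|_{B^{0,1}}\|z\|_{B^{2,1}}.
\end{equation}

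We quote two classical results. The first collects the heat, commutator and transport estimates of \cite[Chapters 2 and 3]{BCD}; see also \cite[Lemma 2.1, and Theorem 2.2 with its proof]{D18}. In (iii), the term $z\dv u$ is absorbed by \eqref{P1} and Gronwall's lemma.

\begin{lemma}\label{lem:lin}
\textup{(i)} If $\partial_tz-\Delta z=F$, then, uniformly in $j$,
\[
\|z_j\|_{L^\infty_T(L^p)}+4^j\|z_j\|_{L^1_T(L^p)}\lesssim\|z_j(0)\|_{L^p}+\|F_j\|_{L^1_T(L^p)}.
\]
The same holds with $\mu\Delta$, $\nu\Delta$ or $\cA$ in place of $\Delta$.

\textup{(ii)} $\sum_j2^{j(\frac2p-1)}\|[u\cdot\nabla,\ddj]z\|_{L^p}\lesssim\|u\|_{B^2}\|z\|_{B^0}$.

\textup{(iii)} Let $u\in E_T$, and let $E$ be $B^1$ or $\dot B^0_{2,1}$. The solution of $\partial_tz+\dv(zu)=F$ satisfies
\[
\|z\|_{\Lt_T(E)}\lesssim\exp\big(C\|u\|_{L^1_T(B^2)}\big)\big(\|z(0)\|_E+\|F\|_{L^1_T(E)}\big).
\]
\end{lemma}

The second is the change to Lagrangian variables from \cite[Section 3 and Appendix]{D14}. The constants are tracked in detail in \cite[Section 2]{DLLY}. It is a statement about flows only.

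\begin{lemma}\label{lem:flow}
There are $c_*,C>0$, independent of $T$, with the following property. Consider the relations
\[
X(t,y)=y+\int_0^t\bar u(\tau,y)\,d\tau,\qquad\bar u(t,y)=u(t,X(t,y)).
\]
If one of $u,\bar u$ is given in $E_T$, with $L^1_T(B^2)$ norm at most $c_*$, then these relations determine the other, which also lies in $E_T$. Each $X(t)$ is a $C^1$ diffeomorphism of $\R^2$, with
\[
|DX-\Id|\le\tfrac1{20},\qquad\|DX-\Id\|_{L^\infty_T(B^1)}\le C.
\]
Composition with $X$ or $X^{-1}$ is bounded on $C([0,T];B^1)$, with norm at most $C$.
\end{lemma}

\section{The proof of Proposition \ref{prop:local}}\label{sec:local}

We adapt Danchin's contraction argument for nearly constant density \cite[Section 2]{D14}.

\textbf{Step 1. Lagrangian form.}
Consider a solution with $(a,b)$ small in $L^\infty_T(B^1)$. By \eqref{interp}, $u\in L^2_T(B^1)$. The equations and \eqref{P1} give $\partial_t\rho\in L^2_T(B^0)$ and $\partial_t(\rho u)\in L^1_T(B^0)$. Hence $u=\rho^{-1}(\rho u)\in E_T$, and the momentum equation is equivalent to
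\[
\rho(\partial_tu+u\cdot\nabla u)=\dv S,\qquad S=\mu Du+\big((\lambda+\mu)\dv u-\varphi\big)\Id.
\]
In the setting of Lemma \ref{lem:flow}, put $Z=DX-\Id=\int_0^tD\bar u\,d\tau$ and $J=\det DX$. By Piola's identity, \eqref{sys} is equivalent to
\begin{equation}\label{lag}
\rho\circ X=\rho_0/J,\qquad m\circ X=m_0/J,\qquad\rho_0\partial_t\bar u=\dv\big((S\circ X)\cof DX\big).
\end{equation}
Since $(Du)\circ X=D\bar u\,(\Id+Z)^{-1}$, the last equation has the form
\begin{equation}\label{fix}
\partial_t\bar u-\cA\bar u=\mathcal F(\bar u):=-a_0\partial_t\bar u+\dv\big(\Phi_1(Z)D\bar u+\Phi_2(Z,a_0,b_0)\big).
\end{equation}
The tensors $\Phi_1,\Phi_2$ are analytic near the origin and vanish there.

\textbf{Step 2. Contraction.}
Let $\Lambda\ge2$ and $T\le1$, and suppose that $\Lambda\eta$ is small. We have $\|Z\|_{L^\infty_T(B^1)}\lesssim\|\bar u\|_{E_T}$. So on the ball $\|\bar u\|_{E_T}\le\Lambda\eta$, Lemma \ref{lem:prod} gives
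\[
\|\mathcal F(0)\|_{L^1_T(B^0)}\lesssim\eta,\qquad
\|\mathcal F(\bar u)-\mathcal F(\bar u')\|_{L^1_T(B^0)}\lesssim(\Lambda\eta+T)\|\bar u-\bar u'\|_{E_T}.
\]
Send $\bar u$ to the solution of $\partial_tz-\cA z=\mathcal F(\bar u)$ with $z(0)=u_0$. By Lemma \ref{lem:lin}(i), this map has Lipschitz constant at most $C(\Lambda\eta+T)$, and the image of $0$ has norm at most $C\eta$. Fix $\Lambda\ge2C$, and then take $\eta_0$ and $T_0$ small. The map is a contraction of the ball for every $T\le T_0$.

\textbf{Step 3. Return to Eulerian variables.}
The fixed point, \eqref{lag} and Lemma \ref{lem:flow} give a solution on $[0,T_0]$ with $\|(a,b)\|_{L^\infty_{T_0}(B^1)}\lesssim\eta$. For any other solution with the same data, Step 1 applies on a short interval $[0,T]$. Its Lagrangian velocity solves \eqref{fix}, and its $E_T$ norm tends to $\|u_0\|_{B^0}\le\eta$ as $T\to0$. For small $T$ it lies in the ball, so it is the fixed point. \qed

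\section{The proof of Theorem \ref{thm:main}}\label{sec:global}

Fix $N$. Consider a solution on $[0,T]$ with $\cX_N(0)<\infty$ and with $\|(a,b)\|_{L^\infty_T(B^1)}$ small enough for \eqref{series}. Set
\[
\kappa=A\gamma+1,\qquad\beta=\kappa/\nu,\qquad v=\QQ u,\qquad w=v+\beta^{-1}\nabla\varphi,\qquad q=b-a.
\]
The functions $H=A\gamma(\rho^\gamma-1)+m^2-1$ and $I=a/(1+a)$ are analytic in $(a,b)$ and vanish at the origin. Define
\[
f=-u\cdot\nabla\varphi-H\dv u,\qquad g=-u\cdot\nabla u+I\nabla\varphi-I\cA u.
\]
Then \eqref{sys} gives
\begin{gather}
\partial_t\varphi+\kappa\dv v=f,\qquad\partial_tv-\nu\Delta v+\nabla\varphi=\QQ g,\label{ac}\\
\partial_t\PP u-\mu\Delta\PP u=\PP g,\qquad\partial_tq+\dv(qu)=0.\label{rest}
\end{gather}
Since $\nabla\dv v=\Delta v$, the viscous term cancels in the equation for $w$:
\begin{equation}\label{w}
\partial_tw+\nabla\varphi=\QQ g+\beta^{-1}\nabla f.
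\end{equation}

\subsection{Low-frequency estimates}

\begin{lemma}\label{lem:low}
If $f,g\in L^1_T(B^{0,0})$, then
\[
\sum_{j\le N}\Big(\|(\varphi_j,v_j)\|_{L^\infty_T(L^2)}+4^j\|(\varphi_j,v_j)\|_{L^1_T(L^2)}\Big)
\lesssim\|(\varphi_0,v_0)\|_{B^{0,0}}+\|(f,g)\|_{L^1_T(B^{0,0})}.
\]
\end{lemma}

\begin{proof}
On one block, \eqref{ac} is a linear differential equation whose generator is bounded on both $L^p$ and $L^2$. Duhamel's formula therefore shows that $(\varphi_j,v_j)\in W^{1,1}(0,T;L^2)$ for $j\le N$. Put
\[
\mathcal L_j^2=\|w_j\|_{L^2}^2+\|v_j\|_{L^2}^2+\tfrac2\kappa\|\varphi_j\|_{L^2}^2,
\]
so that $\mathcal L_j\approx\|(\varphi_j,v_j)\|_{L^2}$ for $j\le N$. When we differentiate using \eqref{ac} and \eqref{w}, the terms $\langle\nabla\varphi_j,v_j\rangle$ cancel, and
\[
\tfrac12\tfrac d{dt}\mathcal L_j^2+\nu\|\nabla v_j\|_{L^2}^2+\beta^{-1}\|\nabla\varphi_j\|_{L^2}^2
=\langle\QQ g_j,v_j+w_j\rangle+\beta^{-1}\langle\nabla f_j,w_j\rangle+\tfrac2\kappa\langle f_j,\varphi_j\rangle.
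\]
Thus $\frac d{dt}\mathcal L_j+c4^j\mathcal L_j\le C\|(f_j,g_j)\|_{L^2}$ for some $c>0$. Integrate in time and sum over $j\le N$.
\end{proof}

\subsection{High-frequency estimates}
Substitute $\nabla\varphi=\beta(w-v)$ in \eqref{w} and \eqref{ac}. This gives
\begin{equation}\label{wv}
\partial_tw+u\cdot\nabla w+\beta w=\beta v+h,\qquad\partial_tv-\nu\Delta v=\beta(v-w)+\QQ g,
\end{equation}
where $h=\QQ g+u\cdot\nabla v-\beta^{-1}\big((Du)^\top\nabla\varphi+\nabla(H\dv u)\big)$.

\begin{lemma}\label{lem:high}
If $\|u\|_{L^1_T(B^2)}\le c_*$, then
\begin{multline*}
\sum_{j>N}2^{j(\frac2p-1)}\Big(\|(\nabla\varphi_j,v_j)\|_{L^\infty_T(L^p)}+\|(\nabla\varphi_j,4^jv_j)\|_{L^1_T(L^p)}\Big)\\
\lesssim\|(\nabla\varphi_0,v_0)\|_{B^0}+\|(f,g,h)\|_{L^1_T(B^0)}+\|u\|_{L^1_T(B^2)}\|w\|_{L^\infty_T(B^0)}.
\end{multline*}
\end{lemma}

\begin{proof}
Apply $\ddj$ to \eqref{wv}. Integrate the first equation along the flow, whose Jacobian lies in $[\frac12,2]$, and apply Lemma \ref{lem:lin}(i) to the second. We obtain
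\begin{align*}
\|w_j\|_{L^\infty_T(L^p)}+\|w_j\|_{L^1_T(L^p)}&\lesssim\|w_j(0)\|_{L^p}+\|(v_j,h_j,[u\cdot\nabla,\ddj]w)\|_{L^1_T(L^p)},\\
\|v_j\|_{L^\infty_T(L^p)}+4^j\|v_j\|_{L^1_T(L^p)}&\lesssim\|v_j(0)\|_{L^p}+\|(v_j,w_j,g_j)\|_{L^1_T(L^p)}.
\end{align*}
Insert the first bound into the second. For $j$ above a fixed integer $N_1$, the factor $4^j$ absorbs $v_j$ on the right. Summing, with Lemma \ref{lem:lin}(ii) and $\nabla\varphi=\beta(w-v)$, gives the estimate for $j>N_1$. This suffices when the threshold is large, as it is in \cite{DWZ}.

Otherwise finitely many blocks $N<j\le N_1$ remain. Let $\mathcal M(\xi)$ be the symbol of the generator of \eqref{ac}. Its eigenvalues are $-\nu|\xi|^2$ and the roots of $z^2+\nu|\xi|^2z+\kappa|\xi|^2$, so they have negative real parts for $\xi\ne0$. Hence $e^{t\mathcal M(\xi)}$ and its $\xi$-derivatives decay exponentially in $t$, uniformly on compact annuli. After a smooth cutoff to such an annulus, the kernel has $L^1$ norm at most $Ce^{-ct}$. Duhamel's formula gives the estimate for these blocks.
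\end{proof}

\subsection{Estimates for the undamped mode}

\begin{lemma}\label{lem:q}
If $\|u\|_{L^1_T(B^2)}\le c_*$, then
\[
\|q\|_{\Lt_T(B^{0,1})}\lesssim\|q_0\|_{B^{0,1}}+\|\dot\Delta_{N+1}q_0\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lin}(iii), the equation for $q$ propagates the $B^1$ and $\dot B^0_{2,1}$ norms. This proves the lemma for $p=2$, and it handles the blocks $j>N$ for every $p$.

Let $p>2$. By linearity, $q=q'+q''$, where the two pieces solve the same equation with data
\[
q_0'=\sum_{j\le N+1}\ddj q_0,\qquad q_0''=\sum_{j\ge N+2}\ddj q_0.
\]
Lemma \ref{lem:lin}(iii) bounds $q'$ in $\Lt_T(\dot B^0_{2,1})$ as required. Since $\|q_0''\|_{L^p}\lesssim\|q_0\|_{B^1}$, it remains to prove
\begin{equation}\label{leak}
\|\ddj q''(t)\|_{L^2}\lesssim2^j\|q_0''\|_{L^p}\qquad(j\le N,\ 0\le t\le T).
\end{equation}

Let $X=X(t)$ be the flow. Let $\psi=\ddj\theta$, where $\theta$ is a Schwartz function with $\|\theta\|_{L^2}\le1$. The continuity equation gives $\langle q''(t),\psi\rangle=\langle q_0'',\psi\circ X\rangle$. Choose a radial Schwartz function $K$ such that $\widehat K$ equals $1$ on $\{|\xi|\le\frac{14}52^N\}$ and is supported in $\{|\xi|<3\cdot2^N\}$. The spectrum of $q_0''$ lies in $\{|\xi|\ge3\cdot2^N\}$. Hence $K*q_0''=0$, and
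\[
\langle q''(t),\psi\rangle=\langle q_0'',\Psi\rangle,\qquad\Psi=\psi\circ X-K*(\psi\circ X).
\]
For fixed $y$, the function $z\mapsto\psi(X(y)-DX(y)z)$ has spectrum in the disc of radius $\frac{21}{20}\cdot\frac832^N=\frac{14}52^N$. Its integral against $K$ is therefore $\psi(X(y))$, and so
\begin{equation}\label{tangent}
\Psi(y)=\int K(z)\Big[\psi\big(X(y)-DX(y)z\big)-\psi\big(X(y-z)\big)\Big]\,dz.
\end{equation}
The bracket is bounded in absolute value by $e_z(y)\,\psi^*_z(X(y))$, where
\[
e_z(y)=|X(y-z)-X(y)+DX(y)z|,\qquad\psi^*_z(x)=\sup_{|x'-x|\le2|z|}|\nabla\psi(x')|.
\]
Let $\frac1r=\frac12-\frac1p$, so that $4<r<\infty$. By Lemma \ref{lem:flow}, $DX-\Id$ is bounded in $B^1\hookrightarrow\dot B^{2/r}_{r,1}$. This gives $\|DX(\cdot-z)-DX\|_{L^r}\lesssim|z|^{2/r}$, and hence
\[
\|e_z\|_{L^r}\lesssim|z|^{1+\frac2r}.
\]
Sobolev's inequality on unit discs bounds $\psi_z^*(x)$ by a constant times the $H^2$ norm of $\nabla\psi$ on the disc of centre $x$ and radius $2|z|+1$. Squaring and integrating in $x$, we get
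\[
\|\psi^*_z\circ X\|_{L^2}\lesssim(1+|z|)\|\nabla\psi\|_{H^2}\lesssim(1+|z|)2^j.
\]
Since $\frac1{p'}=\frac1r+\frac12$, H\"older's inequality in \eqref{tangent} yields $\|\Psi\|_{L^{p'}}\lesssim2^j$. This proves \eqref{leak} by duality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\mbox{}

\textbf{Step 1. The function $\cX_N$ is finite and continuous on $[0,T]$.}
Since $\partial_t(a,b)\in L^2_T(B^0)$, the functions $a,b$ lie in $L^\infty_T(B^0\cap B^1)$. By \eqref{series}, so do $\varphi,H,I$. Also $u\in L^2_T(B^0\cap B^1)$ and $\cA u\in L^1_T(B^0)$. Thus \eqref{P2} with $s=0$ shows that
\[
f,\quad g,\quad u\cdot\nabla a+a\dv u,\quad u\cdot\nabla b+b\dv u
\]
all belong to $L^1_T(B^{0,0})$. Lemma \ref{lem:low} now controls the low frequencies of $(\varphi,v)$. In particular $\dv v\in L^1_T(B^{0,0})$, so $\partial_t(a,b)\in L^1_T(B^{0,0})$ and $(a,b)\in\Lt_T(B^{0,0})$. Lemma \ref{lem:lin}(i) gives $u\in\Lt_T(B^0)$. Lemma \ref{lem:lin}(iii), with $F=-\dv u$, gives $(a,b)\in\Lt_T(B^1)$.

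Hence $\cX_N(T)<\infty$. Each block is continuous in time. By dominated convergence of the series, $\cX_N$ is continuous, and the solution is continuous for the norm of the data.

\textbf{Step 2. The a priori estimate.}
Suppose that $\cX:=\cX_N(t)\le\delta$, where $\delta$ is a small constant. By \eqref{series} and \eqref{interp},
\[
\|(\varphi,H,I)\|_{\Lt_t(B^{0,1})}+\|\nabla\varphi\|_{L^2_t(B^{0,0})}+\|(u,w)\|_{L^\infty_t(B^0)}+\|u\|_{L^2_t(B^1)\cap L^1_t(B^2)}\lesssim\cX.
\]
Moreover, $\|\nabla\varphi^\ell\|_{B^1}+\|\nabla(\varphi-\varphi^\ell)\|_{B^{0,0}}\lesssim\|\varphi\|_{B^{2,1}}$. From \eqref{P1} we get
\begin{align*}
\|u\cdot\nabla\varphi\|_{B^{0,0}}&\lesssim\|u\|_{B^1}\|\nabla\varphi\|_{B^{0,0}},\\
\|H\dv u\|_{B^{0,0}}&\lesssim\|H\|_{B^{0,0}}\|u\|_{B^2},\\
\|I\nabla\varphi\|_{B^{0,0}}&\lesssim\|I\|_{B^{0,1}}\|\varphi\|_{B^{2,1}},\\
\|h-\QQ g\|_{B^0}&\lesssim\|u\|_{B^1}^2+\|(\varphi,H)\|_{B^1}\|u\|_{B^2}.
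\end{align*}
From \eqref{P2}, with $s=1$ and $s=0$ respectively, we get
\begin{align*}
\|u\cdot\nabla u\|_{B^{0,0}}&\lesssim\|u\|_{B^1}^2+\|u\|_{B^0}\|u\|_{B^2},\\
\|I\cA u\|_{B^{0,0}}&\lesssim\|I\|_{B^{0,1}}\|u\|_{B^2}.
\end{align*}
The time integral of each right-hand side is $O(\cX^2)$. Lemmas \ref{lem:low} and \ref{lem:high}, together with the heat estimate for \eqref{rest}, therefore give
\begin{multline}\label{diss}
\|\varphi\|_{\Lt_t(B^{0,1})\cap L^1_t(B^{2,1})}+\|v\|_{\Lt_t(B^{0,0})\cap L^1_t(B^{2,2})}
+\|\PP u-u_{\rm lin}\|_{\Lt_t(B^0)\cap L^1_t(B^2)}\\
\lesssim\|(a_0,b_0)\|_{B^{0,1}}+\|\QQ u_0\|_{B^{0,0}}+\cX^2,
\end{multline}
where $u_{\rm lin}(\tau)=e^{\mu\tau\Delta}\PP u_0$.

To recover $a$ and $b$, write
\[
\kappa a=\varphi-q-(\varphi-A\gamma a-b),\qquad b=a+q.
\]
The term in parentheses vanishes to second order in $(a,b)$. By \eqref{series}, it is $O(\cX^2)$ in $\Lt_t(B^{0,1})$. Combining this with \eqref{diss} and Lemma \ref{lem:q}, we obtain, for some $C_1\ge1$,
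\[
\cX\le C_1(\mathcal Y_N+\cX^2),\qquad\mathcal Y_N:=\cX_N(0)+\|\dot\Delta_{N+1}(b_0-a_0)\|_{L^2}.
\]
Decrease $\delta$ so that $C_1\delta\le\frac12$. Then $\cX_N(t)\le\delta$ implies $\cX_N(t)\le2C_1\mathcal Y_N$. Since $\cX_N$ is continuous,
\begin{equation}\label{boot}
2C_1\mathcal Y_N<\delta\quad\Longrightarrow\quad\cX_N(T)\le2C_1\mathcal Y_N.
\end{equation}

\textbf{Step 3. Continuation.}
Fix $\eta\le\eta_0$ so small that the bound $C\eta$ in Proposition \ref{prop:local} meets the smallness assumption of this section for both $N=j_0-1$ and $N=j_0$. By Bernstein's inequality, $\mathcal Y_{j_0-1}\lesssim\cX_{j_0}(0)\le c_0$.

If $c_0$ is small, Proposition \ref{prop:local} gives a solution on $[0,T_0]$. By \eqref{boot} with $N=j_0-1$, we have $\|(a,b)\|_{B^1}+\|u\|_{B^0}\le\eta$ on this interval. So the solution extends to $[0,2T_0]$, and \eqref{boot} applies on the whole extended interval. By induction the solution is global and satisfies \eqref{bound1}.

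The solution stays small, so local uniqueness applies at every time. With continuity in time, this gives uniqueness in the class \eqref{class}. Step 1 with $N=j_0$ gives the stated finiteness and continuity. Finally, either extra hypothesis of the theorem implies $\mathcal Y_{j_0}\lesssim c_0$. Then \eqref{boot} with $N=j_0$ gives \eqref{bound2}. \qed

\section{The proof of Theorem \ref{thm:false}}\label{sec:false}

In this section $z^\ell=\chi(2^{-j_0-1}D)z$. This symbol is positive exactly on an open disc $\{|\xi|<R\}$.

\textbf{Step 1. There is no uniform bound.}
Choose a real divergence-free field $W$ with $\widehat W\in C_c^\infty(\R^2\setminus\{0\})$ and $\partial_1W^1(0)=1$. Define a field $U$ of the same kind by $\int_0^1e^{\mu\tau\Delta}U\,d\tau=W$. Choose a real $\theta\ne0$ with $\widehat\theta\in C_c^\infty(\{|\xi|<1\})$. For small $\eps>0$, $L\ge\eps^{-2}$ and $M\ge1$, take
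\[
a_0=0,\qquad u_0=\frac\eps MU\Big(\frac xM\Big),\qquad
b_0=\eps^2L^{-\frac2p}\,\theta\Big(\frac xL\Big)\cos\big((R+L^{-1})x_1\big).
\]
Implicit constants below are independent of $\eps,L,M$. The spectrum of $b_0$ lies in
\begin{equation}\label{spec}
R\le|\xi_1|\le R+2/L,\qquad|\xi_2|\le1/L.
\end{equation}
Consequently
\[
b_0^\ell=0,\qquad\|b_0\|_{B^1}\lesssim\eps^2,\qquad\|b_0\|_{L^2}\approx\eps^2L^{1-\frac2p}.
\]
The $B^0$ norm of $u_0$ is $O(\eps)$ by scaling, and $\QQ u_0=0$. So $\cX_{j_0}(0)\lesssim\eps$. By \eqref{bound1}, and by \eqref{diss} with $N=j_0-1$,
\[
\|u\|_{L^2(\R^+;L^\infty)}+\|Du\|_{L^1(\R^+;L^\infty)}\lesssim\eps,\qquad
\|D(u-u_{\rm lin})\|_{L^1(\R^+;L^\infty)}\lesssim\eps^2.
\]
For $t\le M^2$, the flow therefore satisfies $|X(t,y)-y|\lesssim\eps M$. Also $|D^2u_{\rm lin}|\lesssim\eps M^{-3}$. Integrating $\partial_tDX=(Du\circ X)DX$ gives, uniformly in $y$,
\[
DX(M^2,y)=\Id+\int_0^{M^2}Du_{\rm lin}(t,y)\,dt+O(\eps^2)=\Id+\eps(DW)(y/M)+O(\eps^2).
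\]
Since $\dv W=0$, we have $\det DX(M^2,y)=1+O(\eps^2)$.

Let $\sigma=m/\rho-1$, evaluated at time $M^2$. By \eqref{lag}, $\sigma\circ X=b_0$. Hence $\|\sigma\|_{L^2}=(1+O(\eps^2))\|b_0\|_{L^2}$, and
\[
|(\nabla\sigma)\circ X|=|(DX)^{-\top}\nabla b_0|
\le\big(1-\eps(\partial_1W^1)(y/M)+C\eps^2\big)|\partial_1b_0|+2|\partial_2b_0|.
\]
Fix $\eps$ small. For each $L$, dominated convergence and \eqref{spec} allow us to choose $M$ so large that
\[
\|\nabla\sigma\|_{L^2}\le R(1-\eps/2)\|\sigma\|_{L^2}.
\]
By Plancherel's theorem and Chebyshev's inequality, at least the fraction $1-\big(\frac{1-\eps/2}{1-\eps/4}\big)^2$ of $\int|\widehat\sigma|^2$ lies in the disc $\{|\xi|\le R(1-\eps/4)\}$. The low-frequency symbol has a positive minimum on this disc. So $\|\sigma^\ell\|_{L^2}\ge c_\eps L^{1-\frac2p}$, with $c_\eps>0$ independent of $L$.

Finally, $b-a=\sigma+a\sigma$. Since $B^{0,1}\hookrightarrow L^p\cap L^\infty\subset L^4$, the bound \eqref{bound1} gives $\|a\sigma\|_{L^2}\lesssim\|(a,b)\|_{L^4}^2\lesssim\eps^2$. Therefore
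\begin{equation}\label{large}
\|(b-a)^\ell(M^2)\|_{L^2}\ge c_\eps L^{1-\frac2p}-C\eps^2\longrightarrow\infty\qquad(L\to\infty).
\end{equation}
Thus \eqref{bound2} cannot hold with constants independent of the data, even for Schwartz data.

\textbf{Step 2. A single unbounded solution.}
Let $\mathcal D$ be the closed ball $\{\cX_{j_0}(0)\le c\}$ in the Banach space of data. Let $\mathcal D_n\subset\mathcal D$ be the set of data for which $\sup_t\|(b-a)^\ell(t)\|_{L^2}\le n$. This set is invariant under translations in $x$.

It also has the following closure property. Let $d_i\in\mathcal D_n$ and $d\in\mathcal D$, and suppose that the triples $(a_0,b_0,\rho_0u_0)$ of the $d_i$ converge to that of $d$ as distributions. Then $d\in\mathcal D_n$.

To prove this, fix $T$. By \eqref{bound1} and the equations, the solutions are bounded in $L^2_T(B^1)$ and their time derivatives are bounded in $L^1_T(B^0)$. On any disc, $B^1$ embeds compactly in $L^2$, and $B^0$ embeds in $H^{-1}$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{S}, a subsequence converges in $L^2_{\rm loc}([0,T]\times\R^2)$. Since $a$ and $b$ are uniformly small in $L^\infty$, the limit solves \eqref{sys} weakly with datum $d$.

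By Fatou's lemma, the limit has $(a,b)\in\Lt_T(B^1)$ and $u\in L^\infty_T(B^0)\cap L^1_T(B^2)$. The equations give $\partial_t(a,b,\rho u)\in L^1_T(B^0)$. Hence $(a,b)\in C([0,T];B^1)$ and $u=\rho^{-1}(\rho u)\in C([0,T];B^0)$. By uniqueness, the limit is the solution with datum $d$. Weak lower semicontinuity of the $L^2$ norm now gives $d\in\mathcal D_n$.

In particular, each $\mathcal D_n$ is closed. If Theorem \ref{thm:false} were false, these sets would cover $\mathcal D$. By Baire's theorem, one of them, say $\mathcal D_n$, would contain a ball with some centre $d_*$. Fix $\eps$ so small that every datum $d$ from Step 1 has norm less than the radius of this ball. By translation invariance, $d+d_*(\cdot+x_0)\in\mathcal D_n$ for every $x_0\in\R^2$.

As $|x_0|\to\infty$, the translates of a fixed element of $B^0$ tend to zero as distributions. Since $d$ is a Schwartz datum, the closure property applies and gives $d\in\mathcal D_n$. This holds for all $L$ and $M$, which contradicts \eqref{large}. \qed

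\end{document}
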